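# Negativity of branched coverings of Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the vector bundle associated with a smooth branched covering of a Fano manifold of Picard number one need not be nef. Lazarsfeld's ampleness theorem for coverings of projective space therefore does not extend to these manifolds, even in a weakened form. Counterexamples exist over hypersurfaces of every dimension at least four and of every index, and no fixed twist makes all the bundles nef. We also show that every Fano manifold of index one that contains a line has a covering whose bundle is not ample. The main construction uses a bundle of spinor varieties to lift a linear subspace of a hypersurface to a component of a complete intersection.

## 1. Introduction

### 1.1. Positivity of branched coverings

We work over $\mathbb C$. A *manifold* is a smooth connected projective variety, and a *branched covering* is a finite surjective morphism $f:X\to Y$ of manifolds. The trace gives a splitting
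$$f_*\mathcal O_X=\mathcal O_Y\oplus E_f^\vee ,$$
where $E_f$ is a vector bundle of rank $\deg(f)-1$, often called the Tschirnhausen bundle of $f$.

Lazarsfeld proved that $E_f$ is ample when $Y=\mathbb P^n$, and deduced a Barth-type theorem for coverings of small degree [La80]. Peternell and Sommese took up the problem of how far this positivity extends, in particular over Fano manifolds [PS00, PS04]. The natural generalization concerns Fano manifolds $Y$ of Picard number one. Is $E_f$ always ample for such $Y$, or at least globally generated or nef? The following theorem shows that all three properties can fail.

**Theorem 1.1.** *Let $Y\subset\mathbb P^{n+1}$ be a smooth hypersurface of degree $d\ge2$ that contains a linear subspace $\Pi\cong\mathbb P^m$, with $1\le m<n$. Set $r=n+2-d$, so that $\omega_Y=\mathcal O_Y(-r)$. Then there exist a branched covering $f:X\to Y$ and a surjection*
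$$E_f|_\Pi\longrightarrow\mathcal O_\Pi(r-m).$$

**Corollary 1.2.** (a) *For each $n\ge4$, some Fano manifold of dimension $n$ and Picard number one has a branched covering $f$ for which $E_f$ is not nef. For $n=4$, any smooth quintic fourfold containing a plane is an example.*

(b) *Given $r\ge1$ and $k\ge0$, there exist a Fano manifold $Y$ of index $r$, with $\operatorname{Pic}(Y)$ generated by a very ample line bundle $\mathcal O_Y(1)$, and a branched covering $f$ of $Y$ such that $E_f(k)$ is not nef.*

Earlier extensions of Lazarsfeld's theorem treat Grassmannians [Ki96, Ma97], as well as Lagrangian Grassmannians and quadrics of dimension three to six [KM99]. Debarre conjectured the same statement for all rational homogeneous spaces of Picard number one (see [KM99]). Our examples are not homogeneous and do not bear on that conjecture. Over an arbitrary base, $E_f$ is nef on every curve not contained in the branch locus, by Lazarsfeld's appendix to [PS00], although it need not be nef everywhere [PS00]. To our knowledge, no failure of nefness was known over a Fano manifold of Picard number one.

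### 1.2. Rational curves

When the linear subspace is replaced by a rational curve, no assumption on $Y$ is needed.

**Theorem 1.3.** *Let $Y$ be a manifold of dimension at least two, $H$ an ample line bundle on $Y$, and $C\subset Y$ a smooth rational curve. Then $Y$ has a branched covering $f$ such that $E_f|_C$ has a quotient line bundle of degree $(H-K_Y)\cdot C-2$.*

By a *line* on a Fano manifold of index one we mean a smooth rational curve of anticanonical degree one.

**Corollary 1.4.** (a) *Every Fano manifold of index one that contains a line has a branched covering $f$ for which $E_f$ is not ample. This includes every smooth hypersurface of degree $n+1$ in $\mathbb P^{n+1}$, for $n\ge3$.*

(b) *Every smooth quintic threefold has a branched covering $f$ for which $E_f$ is not nef.*

### 1.3. Strategy of proof

Both theorems produce the same quotient of $E_f$, namely $\det N_{\Pi/Y}\otimes H|_\Pi$, where $\Pi\subset Y$ is a submanifold and $H$ is ample.

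Suppose first that $\Pi$ is a connected component of $D_1\cap\dots\cap D_c$, where $D=\sum D_i$ has simple normal crossings. Standard covering constructions make $\mathcal O(D)\otimes H$ a direct summand of some $E_f$, and this line bundle restricts to the required quotient on $\Pi$. If $Y$ has Picard number one, however, all $D_i$ are ample and the quotient is positive.

The argument still works if $\Pi$ only has an isomorphic lift of this kind in a branched covering $Z$ of $Y$. The divisors on $Z$ can be negative along the lift. We find $Z$ in two steps.

1. We lift $\Pi$ to a smooth fibration $W\to Y$ in which its normal bundle is a sum of line bundles, and in which the summands come from global equations.
2. We use some of these equations to cut $W$ down to a finite covering of $Y$. The remaining equations define the divisors $D_i$.

For Theorem 1.1, the equation of $Y$ determines a nowhere zero isotropic section of an orthogonal bundle on $Y$, and $W$ parametrizes maximal isotropic subspaces that contain this section.

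Realizing subvarieties as components of complete intersections on auxiliary varieties is also central to the work of Kollár and Voisin on smoothability of cycles [KV24]. The slicing in the second step adapts an argument of Kresch and Vistoli [KrV04].

### 1.4. Organization

Section 2 obtains quotients of $E_f$ from normal crossing divisors, and Section 3 carries out the slicing. The fibrations $W$ are constructed in Section 4 for hypersurfaces and in Section 5 for rational curves. Section 6 proves the corollaries and records what remains open.

## 2. Coverings and adjunction

### 2.1. Line bundle summands

We use two standard results. Let $Z$ be a manifold, $N\ge2$ an integer, and $\Delta$ an effective divisor on $Z$ whose support has simple normal crossings.

**(K)** There is a branched covering of $Z$ on which the pullback of $\Delta$ is $N$ times an effective divisor [Ka81, Thm. 17], [La04, Prop. 4.1.12].

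**(C)** Assume that $\Delta$ is the divisor of a section $s$ of $L^N$, where $L$ is a line bundle. Let $\pi:Z'\to Z$ be the normalization of the cyclic covering defined by $z^N=s$. Then [EV92, §3]
$$\pi_*\mathcal O_{Z'}=\bigoplus_{i=0}^{N-1}L^{-i}\big(\lfloor i\Delta/N\rfloor\big).$$

**Lemma 2.1.** *Let $D$ be a reduced simple normal crossing divisor on a manifold $Z$ of positive dimension, and let $A$ be an ample line bundle. Then $L=\mathcal O_Z(D)\otimes A$ is a direct summand of $E_g$ for some branched covering $g:X\to Z$.*

*Proof.* Choose $N\ge2$ such that $\mathcal O_Z(D)\otimes A^N$ is very ample, and let $B$ be the divisor of a general section. Then $B+D$ is reduced with simple normal crossings, and
$$\Delta=(N-1)D+B$$
is the divisor of a section $s$ of $L^N$. Let $\pi:Z'\to Z$ be as in (C). The variety $Z'$ is irreducible because $s$ has a simple zero along $B$. Since $\lfloor\Delta/N\rfloor=0$, the summand of $\pi_*\mathcal O_{Z'}$ with $i=1$ is $L^{-1}$.

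By (K) there is a branched covering $g_1:Z_1\to Z$ with $g_1^*\Delta=N\Delta_1$. The line bundle $g_1^*L\otimes\mathcal O(-\Delta_1)$ is torsion, so it becomes trivial on a connected finite étale covering $X\to Z_1$. Let $g:X\to Z$ be the composition. Then $g^*L$ has a section $z$ such that $z^N$ and $g^*s$ have the same divisor. After multiplying $z$ by a constant we have $z^N=g^*s$.

As $X$ is normal, $g$ therefore factors through a finite surjective morphism $\rho:X\to Z'$. As $Z'$ is normal, the normalized trace splits the inclusion $\mathcal O_{Z'}\subset\rho_*\mathcal O_X$. It follows that $L^{-1}$ is a direct summand of $g_*\mathcal O_X/\mathcal O_Z=E_g^\vee$. ∎

### 2.2. Quotients from strata

**Proposition 2.2.** *Let $h:Z\to Y$ be a branched covering, and let $D_1,\dots,D_c$ be smooth divisors on $Z$ whose sum $D$ is reduced with simple normal crossings. Assume that a connected component $S$ of $D_1\cap\dots\cap D_c$ is mapped isomorphically by $h$ onto a submanifold $\Pi\subset Y$. Then, for any ample line bundle $H$ on $Y$, there exist a branched covering $f:X\to Y$ and a surjection*
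$$E_f|_\Pi\longrightarrow\det N_{\Pi/Y}\otimes H|_\Pi .$$

*Proof.* The line bundle $h^*H$ is ample. Apply Lemma 2.1 to $L=\mathcal O_Z(D)\otimes h^*H$, and set $f=hg$. We have $f_*\mathcal O_X=h_*\mathcal O_Z\oplus h_*E_g^\vee$, and $\mathcal O_Y$ is contained in the first summand. Thus $h_*L^{-1}$ is a direct summand of $E_f^\vee$. By duality for the finite flat morphism $h$, the bundle
$$(h_*L^{-1})^\vee=h_*(\omega_{Z/Y}\otimes L)$$
is a direct summand of $E_f$.

Since $h_*$ is exact, this summand surjects onto $h_*\big((\omega_{Z/Y}\otimes L)|_S\big)$. Adjunction gives $\omega_Z(D)|_S=\omega_S$. Under the isomorphism $S\cong\Pi$, the target is therefore the line bundle
$$\omega_\Pi\otimes(\omega_Y^{-1}\otimes H)|_\Pi=\det N_{\Pi/Y}\otimes H|_\Pi .\qquad∎$$

## 3. Split lifts

Fix a manifold $Y$ of dimension $n$ and a submanifold $\Pi\subset Y$ of codimension $c\ge1$.

**Definition 3.1.** A *split lift* of $\Pi$ is a smooth surjective morphism of manifolds $p:W\to Y$, together with a submanifold $S\subset W$ that maps isomorphically onto $\Pi$, subject to the following conditions. Here $I\subset\mathcal O_W$ is the ideal sheaf of $S$, and $t=\operatorname{codim}(S,W)$.

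(a) There is a globally generated line bundle $\xi$ on $W$ that is trivial on $S$ and has positive degree on every curve contracted by $p$.

(b) There are line bundles $M_1,\dots,M_t$ on $W$ and sections $\sigma_i\in H^0(W,M_i\otimes I)$ that induce an isomorphism $\bigoplus_iM_i^{-1}|_S\to I/I^2$.

(c) For each $i$, the sections in $H^0(W,M_i\otimes I)$ have no common zero in $W\smallsetminus S$.

**Proposition 3.2.** *Assume that $\Pi$ has a split lift, and let $H$ be an ample line bundle on $Y$. Then $\det N_{\Pi/Y}\otimes H|_\Pi$ is a quotient of $E_f|_\Pi$ for some branched covering $f$ of $Y$.*

*Proof.* Let $e$ be the relative dimension of $p$, so that $t=e+c$. Set
$$V_i=H^0(W,M_i\otimes\xi^n\otimes I).$$
Given $(s_1,\dots,s_t)\in\prod V_i$, let $D_i$ denote the zero scheme of $s_i$. We claim that a general tuple has the following properties.

1. The differentials of $s_1,\dots,s_t$ are linearly independent at every point of $S$.
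2. On $W\smallsetminus S$, every intersection of $j$ of the divisors $D_i$ is empty or smooth of codimension $j$.
3. The morphism $D_1\cap\dots\cap D_e\to Y$ is finite.

Property (1) is open because $S$ is projective. By (a), some section $\tau$ of $\xi$ vanishes nowhere on $S$. By (b), the tuple $(\sigma_i\tau^n)$ satisfies (1).

Property (2) follows from Bertini's theorem, since each $V_i$ is base point free on $W\smallsetminus S$ by (a) and (c).

Property (3) is open by semicontinuity of fiber dimension and properness, so it suffices to find one tuple that satisfies it. Let $0\le j<e$, and suppose that $s_1,\dots,s_j$ have been chosen so that all fibers of $Z_j=D_1\cap\dots\cap D_j$ over $Y$ have dimension at most $e-j$. Here $Z_0=W$.

Let $\Gamma$ be an irreducible component of dimension $e-j\ge1$ of such a fiber. Since $S$ meets each fiber of $p$ in at most one point, (c) provides a section $\sigma\in H^0(M_{j+1}\otimes I)$ that is not identically zero on $\Gamma$. By (a) there are sections $\tau_0,\tau_1$ of $\xi$ whose ratio is a non-constant rational function on $\Gamma$. The $n+1$ sections
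$$\sigma\,\tau_0^{\,i}\,\tau_1^{\,n-i},\qquad 0\le i\le n,$$
are then linearly independent on $\Gamma$. Hence the elements of $V_{j+1}$ that vanish on $\Gamma$ form a subspace of codimension at least $n+1$.

Each fiber has finitely many components, so the closed set
$$\big\{(y,s)\in Y\times V_{j+1}\ :\ \dim\big(Z_j\cap p^{-1}(y)\cap\{s=0\}\big)\ge e-j\big\}$$
has dimension at most $n+\dim V_{j+1}-(n+1)$. It therefore does not dominate $V_{j+1}$. For general $s_{j+1}$, all fibers of $Z_{j+1}$ have dimension at most $e-j-1$. Property (3) follows by induction.

Now fix a tuple satisfying (1)–(3). By (1) and (2), every intersection of the $D_i$ is smooth of the expected codimension, and $S$ is a connected component of $D_1\cap\dots\cap D_t$. Let $Z$ be the connected component of $D_1\cap\dots\cap D_e$ that contains $S$. Then $Z$ is a manifold of dimension $n$, and $Z\to Y$ is finite, hence surjective. Proposition 2.2 applies to the divisors $D_{e+1}\cap Z,\dots,D_t\cap Z$. ∎

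## 4. Linear subspaces of hypersurfaces

### 4.1. The spinor variety

Let $q\ge2$, and give $\mathbb C^q\oplus\mathbb C^q$ the quadratic form $Q(u,v)=\sum u_iv_i$. The maximal isotropic subspaces form two connected families. Let $\mathrm{OG}$ be the family that contains $\Lambda_0=\{u=0\}$. A dense open subset of $\mathrm{OG}$ consists of the graphs
$$\Lambda_A=\{(u,v):u=Av\},$$
where $A$ is a skew-symmetric $q\times q$ matrix.

The map $\Lambda_A\mapsto[\operatorname{Pf}(A_J)]_J$, indexed by the subsets $J\subset\{1,\dots,q\}$ of even size, extends to a closed embedding of $\mathrm{OG}$ in projective space (see e.g. [Ma09]). We denote the homogeneous coordinates by $z_J$. The open set of graphs is $\{z_\emptyset\ne0\}$, and on this set $z_{ij}/z_\emptyset=A_{ij}$. The point $\Lambda_0$ is the only one at which $z_J=0$ for all $J\ne\emptyset$.

Let $\mathcal Q$ be the variety of non-zero isotropic vectors, and set
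$$\mathcal F=\{(w,\Lambda)\in\mathcal Q\times\mathrm{OG}:w\in\Lambda\}.$$
The variety $\mathcal F$ is smooth, as it is open in a vector bundle over $\mathrm{OG}$. The projection $\mathcal F\to\mathcal Q$ is equivariant for $\mathrm{SO}(2q)$, which acts transitively on $\mathcal Q$, so this projection is smooth and surjective. Its fiber over $w$ is one of the two families of maximal isotropic subspaces of $w^\perp/\mathbb Cw$, and is therefore connected.

### 4.2. The spinor bundle of a hypersurface

Let $\Pi\subset Y\subset\mathbb P^{n+1}$ be as in Theorem 1.1. Set $q=n+1-m\ge2$ and $a=d-2\ge0$. Choose homogeneous coordinates $x_0,\dots,x_m,y_1,\dots,y_q$ such that $\Pi=\{y=0\}$. The equation of $Y$ has the form
$$F=\sum_{i=1}^q y_i\,g_i(x,y),\qquad \deg g_i=d-1 .$$
The forms $y_i$ and $g_i$ have no common zero in $\mathbb P^{n+1}$, since $F$ and $dF$ would both vanish at such a point.

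Let $\widehat Y\subset\mathbb C^{n+2}\smallsetminus\{0\}$ be the punctured cone over $Y$. The identity $Q(y,g)=F$ shows that
$$w=(y,g):\widehat Y\longrightarrow\mathcal Q$$
is a morphism.

Let $\lambda\in\mathbb C^*$ act on $\mathbb C^{n+2}$ by scalar multiplication, and on $\mathbb C^q\oplus\mathbb C^q$ by $(u,v)\mapsto(\lambda u,\lambda^{d-1}v)$. The map $w$ is equivariant. The second action multiplies $Q$ by $\lambda^d$, so it induces an action on $\mathrm{OG}$. This action sends $\Lambda_A$ to $\Lambda_{\lambda^{-a}A}$, and is thus given by
$$z_J\longmapsto\lambda^{-a|J|/2}z_J. \tag{4.1}$$

Define
$$W=\{(\hat y,\Lambda)\in\widehat Y\times\mathrm{OG}\ :\ w(\hat y)\in\Lambda\}\big/\mathbb C^* ,$$
with projection $p:W\to Y$. The base change of $p$ to $\widehat Y$ is the pullback of $\mathcal F\to\mathcal Q$ along $w$. Hence $p$ is smooth and surjective with connected fibers.

By (4.1), $W$ is a closed subvariety of the bundle of lines in $\bigoplus_J\mathcal O_Y(-a|J|/2)$. In particular, $W$ is a manifold. Let $\xi$ be the restriction to $W$ of the dual of the tautological line bundle. The spinor coordinates become sections
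$$z_J\in H^0\big(W,\ \xi\otimes p^*\mathcal O_Y(-a|J|/2)\big).$$

Let $S\subset W$ be the locus where $\Lambda=\Lambda_0$. We have $(y,g)\in\Lambda_0$ if and only if $y=0$, so $S$ is the image of a section of $p$ over $\Pi$.

**Proposition 4.1.** *The pair $(W,S)$ is a split lift of $\Pi$.*

*Proof.* The line bundle $\xi$ is $p$-ample, and it is globally generated because $a\ge0$. The section $z_\emptyset$ trivializes $\xi$ on $S$. This proves (a).

Set $M=\xi\otimes p^*\mathcal O_Y(-a)$. The $\binom q2$ coordinates $z_{ij}$, $i<j$, are sections of $M$ that vanish on $S$. Near a point of $S$ we may normalize one of the coordinates $x_k$ to be $1$, and write $\Lambda=\Lambda_A$. In the space with coordinates $(x,y,A)$, the variety $W$ is the set of solutions of
$$y-A\,g(x,y)=0 . \tag{4.2}$$
Notice that (4.2) implies $F=0$, as $A$ is skew-symmetric.

Along $A=0$, the Jacobian matrix of (4.2) with respect to $y$ is the identity. The remaining $x_i$ and the entries $A_{ij}$, $i<j$, are therefore local analytic coordinates on $W$, and $S$ is given by $A=0$. Thus $S$ has codimension $\binom q2$, and the differentials of the $z_{ij}$ form a basis of its conormal space at each point. This proves (b), with all $M_i$ equal to $M$.

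Finally, let $J\ne\emptyset$. The product of $z_J$ with any form of degree $a(|J|/2-1)\ge0$ is a section of $M$ that vanishes on $S$. At a common zero of all these products we have $z_J=0$ for every $J\ne\emptyset$, hence $\Lambda=\Lambda_0$. This proves (c). ∎

*Proof of Theorem 1.1.* We have $\det N_{\Pi/Y}=\mathcal O_\Pi(r-m-1)$. The theorem follows from Propositions 4.1 and 3.2, with $H=\mathcal O_Y(1)$. ∎

**Example 4.2.** Let $Y$ be a smooth quintic fourfold containing a plane $\Pi$, so that $q=a=3$. Then $\mathrm{OG}=\mathbb P^3$, the fivefold $W$ is a $\mathbb P^1$-bundle over $Y$, and $N_{S/W}=\mathcal O_{\mathbb P^2}(-3)^{\oplus3}$. The covering $Z$ is a hypersurface in $W$, and $S$ is a component of the intersection of two divisors of $Z$, each of degree $-3$ on $S$. On $S$, the bundle $\omega_{Z/Y}$ has degree $4$, while the bundle $L$ of Proposition 2.2 has degree $-5$. Their product is the quotient $\mathcal O_\Pi(-1)$ of $E_f|_\Pi$.

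## 5. Lifts of rational curves

The normal bundle of a rational curve always splits. What must be arranged is that the summands come from global equations. We do this by making the normal bundle negative and almost balanced.

**Proposition 5.1.** *Any smooth rational curve $C$ in a manifold $Y$ of dimension at least two has a split lift.*

*Proof.* Set $Y'=Y\times\mathbb P^1$, and let $C'\subset Y'$ be the graph of an isomorphism $C\cong\mathbb P^1$. Let $J$ be the ideal sheaf and $N$ the normal bundle of $C'$.

Choose a line bundle $G$ on $Y'$ such that $J\otimes G$ is generated by sections $u=(u_1,\dots,u_s)$. The differential $du$ embeds $N$ as a subbundle of $G^{\oplus s}|_{C'}$. Let $R$ be the quotient. Next choose a very ample line bundle $A$ on $Y'$ such that $A\otimes G$ is globally generated and
$$H^1(Y',J\otimes A\otimes G)=0,\qquad H^1(C',N\otimes A)=0. \tag{5.1}$$

*Step 1: the fibration.* Set $U=H^0(Y',A\otimes G)^{\oplus s}$, and let $\varphi:U\otimes A^{-1}\to G^{\oplus s}$ be the evaluation map, which is surjective. Let $W$ be the bundle of lines in the vector bundle
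$$K=\ker\big((u,\varphi):\mathcal O_{Y'}\oplus(U\otimes A^{-1})\to G^{\oplus s}\big).$$
The projection $p:W\to Y$ is smooth and surjective. The dual $\xi$ of the tautological line bundle is globally generated, because $K^\vee$ is a quotient of $\mathcal O\oplus(U^\vee\otimes A)$.

The two components of the tautological inclusion are sections $\tau\in H^0(\xi)$ and $z\in U\otimes H^0(\xi\otimes A^{-1})$, and they satisfy $\tau u+\varphi(z)=0$. Let $S=\{z=0\}$. On $S$ we have $\tau\ne0$ and $u=0$. Thus $S$ is the image of a section over $C'$, and $\xi|_S$ is trivial.

We claim that $\xi\cdot\Gamma>0$ for every irreducible curve $\Gamma\ne S$. This is clear if $\Gamma$ lies in a fiber of $W\to Y'$. Otherwise $\xi\cdot\Gamma\ge A\cdot\Gamma>0$, since $z$ does not vanish identically on $\Gamma$. In particular, condition (a) of Definition 3.1 holds.

Let $\pi:W\to\overline W$ be the Stein factorization of the morphism defined by $\xi$, so that $\xi=\pi^*\bar\xi$ with $\bar\xi$ ample. By the claim, $S$ is the fiber of $\pi$ over a point $o$, and $\pi$ is an isomorphism over $\overline W\smallsetminus\{o\}$.

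*Step 2: the normal bundle.* The open set $\{\tau\ne0\}$ is the subvariety of the total space of $U\otimes A^{-1}$ defined by $u+\varphi(z)=0$. Differentiating this equation along $S$ gives
$$N_{S/W}=\ker\big(N\oplus(U\otimes A^{-1})|_{C'}\to G^{\oplus s}|_{C'}\big).$$
We obtain an exact sequence
$$0\to N_{S/W}\otimes A\to U\otimes\mathcal O_{C'}\to R\otimes A\to0 .$$
The map $U\to H^0(R\otimes A)$ is surjective by (5.1), so $H^1(N_{S/W}\otimes A)=0$. Since $N_{S/W}\otimes A$ is also a subbundle of a trivial bundle, all its summands have degree $0$ or $-1$. With $b=A\cdot C'\ge1$ and $I$ the ideal sheaf of $S$, we deduce that
$$I/I^2=\bigoplus_{i=1}^t\mathcal O_S(b_i),\qquad b_i\in\{b,b+1\}.$$

*Step 3: the equations.* Let $T_i$ be the pullback of $\mathcal O_{\mathbb P^1}(-b_i)$ along $W\to Y'\to\mathbb P^1$. For $j\ge2$, every summand of $T_i\otimes I^j/I^{j+1}$ has degree at least $2b-(b+1)\ge0$. Hence
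$$H^1(T_i\otimes I^2/I^j)=0\qquad\text{for all } j\ge2 .$$
The theorem on formal functions now gives $R^1\pi_*(T_i\otimes I^2)=0$.

By the Leray spectral sequence and Serre's theorems on $\overline W$, we may choose $k$ such that, for all $i$, the line bundle $M_i=T_i\otimes\xi^k$ satisfies
$$H^1(W,M_i\otimes I^2)=0\quad\text{and}\quad\pi_*(M_i\otimes I)\text{ is globally generated.}$$
By the first property, the inclusion of the $i$-th summand $M_i^{-1}|_S\cong\mathcal O_S(b_i)\to I/I^2$ lifts to a section $\sigma_i\in H^0(M_i\otimes I)$. This proves (b). The second property proves (c), because $\pi$ is an isomorphism away from $S$. ∎

*Proof of Theorem 1.3.* Combine Propositions 5.1 and 3.2, using that $\deg N_{C/Y}=-K_Y\cdot C-2$. ∎

## 6. Consequences and questions

Quotients and restrictions of nef vector bundles are nef, and the same holds for ample bundles. We also use that a smooth hypersurface of dimension $n\ge3$ has Picard group generated by $\mathcal O(1)$, and that it contains a line if its degree is at most $2n-1$.

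*Proof of Corollary 1.2.* The Fermat hypersurface of degree $d$ in $\mathbb P^{n+1}$ contains a linear subspace of dimension $\lfloor n/2\rfloor$. Such a subspace is defined by $x_{2i+1}=\zeta x_{2i}$ with $\zeta^d=-1$, together with $x_{n+1}=0$ when $n$ is odd.

For (a), take any smooth hypersurface of degree $n+1$ that contains a plane, for example the Fermat hypersurface. Theorem 1.1 gives a quotient $\mathcal O_{\mathbb P^2}(-1)$.

For (b), set $m=r+k+1$, $n=2m$, and $d=n+2-r$. The Fermat hypersurface of this dimension and degree has index $r$ and contains a linear subspace $\Pi\cong\mathbb P^m$. Theorem 1.1 gives a surjection $E_f(k)|_\Pi\to\mathcal O_\Pi(-1)$. ∎

*Proof of Corollary 1.4.* Apply Theorem 1.3 to a line. In (a), take $H=\omega_Y^{-1}$ to obtain a quotient of degree $0$. In (b), take $H=\mathcal O_Y(1)$ to obtain a quotient of degree $-1$. ∎

**Remark 6.1.** The negativity in Theorem 1.1 has the correct order of growth. Let $f:X\to Y$ be any branched covering of a smooth hypersurface of dimension $n$ and degree $d$. Kodaira vanishing on $X$ shows that $(f_*\omega_X)(n+1)$ is $0$-regular, so its summand $E_f(d-1)$ is globally generated. For the Fermat hypersurface of degree $n+1$, the least integer $k$ such that $E_f(k)$ is nef for all $f$ therefore satisfies
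$$\lfloor n/2\rfloor-1\ \le\ k\ \le\ n .$$

Our coverings have large degree, so they do not contradict Barth-type statements for coverings of small degree. They also leave two cases open.

**Question 6.2.** Is $E_f$ always nef when $Y$ is a Fano threefold of Picard number one, or a Fano hypersurface that contains no plane?
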